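\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\conv}{conv}

\title{Exact Distance Oracles for Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{unit disk graph} of $n$ points in the plane joins two points if
their distance is at most $1$. It is the transmission graph in which all
radii are equal. An \emph{exact distance oracle} reports the number of edges
on a shortest path between two query vertices.

We show that for every fixed $\eps>0$, every unit disk graph has an exact
distance oracle with $O(n^{4/3+\eps})$ space and polylogarithmic query time.
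The best previous space bound was $n^{2-1/20+o(1)}$. If the graph has $m$
edges, our space bound is $O(n^{1+\eps}(1+m/n)^{1/3})$, which is almost linear
for sparse graphs. No assumption on the diameter is needed. The preprocessing
time is polynomial.

Two reductions suggest that the result is close to the limit. An exponent
below $4/3$ would break the quadratic space barrier for a basic range
searching problem, and if the radii may differ by any factor larger than $1$,
exact distance queries are as hard as set disjointness.
\end{abstract}

\section{Introduction}

How much space is needed to store a graph so that questions about its paths
can be answered almost instantly? A table of quadratic size always suffices,
and for general graphs little more can be said. Planar graphs are the main
success story. Building on Cabello's use of Voronoi diagrams~\cite{Cabello}, a
sequence of papers led to exact distance oracles with $n^{1+o(1)}$ space and
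polylogarithmic query time~\cite{GMWW,CGL}. It is natural to ask how much of
this survives in the geometric graphs that model wireless networks. They are
drawn in the plane, but they have crossings and they may be dense.

In a \emph{transmission graph}, every point $p$ of a set $P\subset\R^2$ has a
radius $r_p$ and an edge to each $q\in P$ with $|pq|\le r_p$. Let $\Psi$ be the
largest radius divided by the smallest. Kaplan, Mulzer, Roditty, and
Seiferth~\cite{KMRS} began the study of oracles for these graphs. They showed
that for $\Psi<\sqrt3$, crossings can be replaced by vertices without changing
reachability, so that planar reachability oracles apply. For arbitrary $\Psi$,
reachability oracles were given by An and Oh~\cite{AO}, by de
Berg~\cite{deBerg}, and by An, Kadria, Mulzer, and Roditty~\cite{AKMR}, who
achieve $O(n^{3/2+\eps})$ space with constant query time. The last two papers
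also give approximate distance oracles.

Exact distances are much less well understood, even for $\Psi=1$, the case of
\emph{unit disk graphs}. Here, $(1+\eps)$-approximate oracles of near-linear
size are known~\cite{GZ,CS}. Chang, Gao, and Le~\cite{ChangGaoLe} obtained
additive error $1$ with $O(n^{2-1/18})$ space, and de Berg, Jansen, and
Lamme~\cite{BJL} obtained additive error $2$ with $O(n^{2-1/13})$ space, even
for pseudodisks. The first exact oracle of truly subquadratic size with fast
queries is due to Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{CCGKLZ}.
It has $n^{2-1/20+o(1)}$ space and preprocessing time, and polylogarithmic
query time. These three results rest on bounds for the VC-dimension, and their
exponents are close to $2$.

\paragraph*{Our Results.}
In Section~\ref{sec:main} we give an exact distance oracle for unit disk graphs
with $O(n^{4/3+\eps})$ space and polylogarithmic query time. For graphs with
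$O(n)$ edges the space is $O(n^{1+\eps})$, close to the planar bound. The
oracle also returns any requested vertex of a shortest path. Our improvement
concerns space only: the preprocessing time is polynomial, but unlike that
of~\cite{CCGKLZ} it is not subquadratic.

The outline is borrowed from the planar oracles~\cite{GMWW,CGL}. A query moves
from the source toward the target in jumps of increasing length. Each jump is a
point location query, and point location calls the oracle recursively. Two
obstacles have to be overcome.

First, paths that cross need not share a vertex. One of them can switch to the
other at no cost, but we cannot choose which. Thus, shortest path trees are
not plane, and the planar point location method does not apply. In
Section~\ref{sec:locate} we replace it by a search with closed curves that may
intersect themselves. To locate a vertex with respect to such a curve, we walk
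toward the curve and observe from which side we arrive. This only needs
distances at a smaller scale.

Second, a clique of $N$ sources may reach another clique of $N$ vertices in $N$
different ways, and one point location structure per source would need $N^2$
space. In Section~\ref{sec:jump} we show that the sources can share their
structures, at a total cost of about $N^{4/3}$.

Section~\ref{sec:limits} contains two reductions. The first relates the
exponent $4/3$ to range searching. It is evidence of optimality, not an
unconditional lower bound. The second shows that for every $\Psi>1$, exact
distance queries can decide set disjointness. Thus, under a standard
conjecture, $\Psi=1$ is the only radius ratio that allows truly subquadratic
space with polylogarithmic query time.

\section{Preliminaries and Notation}
\label{sec:prelims}

Let $G$ be the unit disk graph of a set $P\subset\R^2$ of $n\ge2$ points, the
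\emph{vertices}. We may assume that $G$ is connected. We write $p\sim q$ if
$|pq|\le1$, which includes $p=q$. The hop distance is denoted by $d$; for sets,
we take the minimum over their vertices. Let $B(u,h)=\{v\in P\mid d(u,v)\le
h\}$. Edges are drawn as line segments, and two paths \emph{meet} if their
drawings intersect. We use the real RAM and measure space in words. The
notation $\Ot$ hides powers of $\log n$ whose exponent may depend on $\eps$.

Fix a square grid whose squares have diameter $\delta=10^{-3}$. A \emph{cell}
is a square $\sigma$ with $P_\sigma=P\cap\sigma\neq\emptyset$. Each $P_\sigma$
is a clique. The \emph{cell graph} joins two cells if $G$ has an edge between
them. It has bounded degree.

An edge is \emph{long} if its length exceeds $1/2$. Of any two consecutive
edges on a shortest path, one is long. A \emph{gate} is an ordered pair
$g=(\sigma,\tau)$ of cells that are joined by a long edge. Its \emph{axis} is
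the segment between the two cell centers. We identify $g$ with the segment of
length $2\delta$ that is perpendicular to the axis and has the same midpoint.
The regions $g^-=\conv(\sigma\cup g)$ and $g^+=\conv(g\cup\tau)$ lie on
opposite sides of $g$ and have diameter less than $0.51$. Every edge from
$\sigma$ to $\tau$ crosses $g$, and $\Xi_g$ denotes the set of these crossing
points. We color the gates greedily with $O(1)$ \emph{types}, so that distinct
gates of the same type have Euclidean distance more than $10$.

We can shrink $P$ slightly and then perturb it without changing $G$. Hence, we
assume that no three vertices are collinear, that no vertex lies on a grid line
or on the line through a gate, and that each point of $\Xi_g$ has distinct
distances to the vertices of $P_\sigma$.

If two segments $pp'$ and $qq'$ intersect, the triangle inequality gives
\begin{equation}\label{eq:quad}
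|pq|+|p'q'|\le|pp'|+|qq'|.
\end{equation}
The first two parts of the next lemma are well-known consequences; related
statements appear in~\cite{KMRS,ChangGaoLe,AKMR}.

\begin{lemma}\label{lem:cross}
The following holds in $G$.
\begin{enumerate}[(i)]
\item If the edges $pp'$ and $qq'$ meet, then $p\sim q$ or $p'\sim q'$. In
particular, shortest paths are simple curves.
\item If two paths $p_0p_1\dots$ and $q_0q_1\dots$, each with at least one edge,
meet, then there are $i<j$ with $p_i\sim q_j$ or $q_i\sim p_j$.
\item If an edge passes within Euclidean distance $0.8$ of a vertex $z$, then
it has an endpoint $p\sim z$.
\item Let $g=(\sigma,\tau)$ be a gate. If an edge $pq$ with $p\in\sigma$ meets
$g^+$, then $q\sim v$ for all $v\in P_\tau$. If an edge $pq$ with $p\in\tau$
meets $g^-$, then $q\sim c$ for all $c\in P_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from~\eqref{eq:quad}.

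(ii): Let $p_ip_{i+1}$ meet $q_jq_{j+1}$, say with $i\le j$. If $i<j$, then (i)
gives $p_i\sim q_j$ or $p_{i+1}\sim q_{j+1}$. If $i=j$, we reverse one edge and
get $p_i\sim q_{i+1}$ or $q_i\sim p_{i+1}$.

(iii): If the point of the edge closest to $z$ is interior, then some endpoint
has distance at most $\sqrt{0.8^2+0.5^2}<1$ from $z$. Otherwise there is
nothing to prove.

(iv): We have $0.24\le|pq|\le1$ and $0.49\le|pv|\le1.01$, and the angle between
$pq$ and $pv$ is less than $0.01$. Thus, $|qv|\le0.77+0.01$. The second
statement is symmetric.
\end{proof}

We need two results on general graphs. The first is the oracle of Thorup and
Zwick with logarithmic stretch. Its walks run up and down a stored tree, so
level ancestor queries give access to their vertices.

\begin{theorem}[Thorup and Zwick~\cite{TZ}]\label{thm:tz}
There are $\beta=O(\log n)$ and a data structure of size $\Ot(n)$ that assigns
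to any two vertices $u,v$ a walk from $u$ to $v$ of length $\tilde d(u,v)\le
\beta\, d(u,v)$. The length, and the $j$th vertex for any $j$, can be found in
$\Ot(1)$ time.
\end{theorem}

\begin{theorem}[Bartal~\cite{Bartal}]\label{thm:ldd}
For any graph with at most $n$ vertices and any $\Delta\ge1$, one can sample in
polynomial time a partition of the vertices into clusters, such that vertices
in the same cluster have distance at most $\Delta$, and each edge joins
different clusters with probability $O(\log n/\Delta)$.
\end{theorem}

We also use the greedy bound for hitting sets: if each of $n^{O(1)}$ sets
contains an $\eta$-fraction of a ground set, then $O(\eta^{-1}\log n)$ elements
hit them all.

\section{Distance Oracles for Unit Disk Graphs}
\label{sec:main}

This section proves our main result.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$. Let $G$ be the unit disk graph of a given set of $n$ points
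in the plane, and let $m$ be its number of edges. In expected polynomial time,
we can construct an exact distance oracle for $G$ with space
\[
S(n)=O\big(n^{1+\eps}(1+m/n)^{1/3}\big)=O(n^{4/3+\eps})
\]
and worst-case query time $Q(n)=(\log n)^{O(1/\eps^2)}$. Given $s$, $t$, and
$j$, the oracle also finds the $j$th vertex of a fixed shortest $s$-$t$-path
within this time.
\end{theorem}

Set $\rho=\max\{3,\lceil n^{\eps/6}\rceil\}$. The \emph{weight} of a cell is
$w(\sigma)=|P_\sigma|^{4/3}$, and $M=\sum_\sigma w(\sigma)$. By H\"older's
inequality,
\begin{equation}\label{eq:M}
n\le M\le\Big(\sum_\sigma|P_\sigma|\Big)^{2/3}
\Big(\sum_\sigma|P_\sigma|^2\Big)^{1/3}\le n^{2/3}(n+2m)^{1/3}.
\end{equation}
We will use $\Ot(\rho^5M)$ space.

A \emph{handle} for a shortest path is a record of $O(\rho)$ words from which
its length and its $j$th vertex, for any $j$, can be computed in $\Ot(1)$ time,
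possibly with the help of global data structures. Subpaths inherit handles. We
fix a BFS tree of $G$ with a level ancestor structure. Every path in this tree
consists of at most two shortest paths with handles.

In Sections~\ref{sec:locate} and~\ref{sec:jump}, we fix a number $D$ and
\emph{assume that any two vertices of distance at most $D$ are joined by a
shortest path with a handle}. Section~\ref{sec:together} provides these handles
by induction on $D$.

\subsection{Point Location with Crossing Paths}
\label{sec:locate}

A \emph{window} $\alpha$ consists of a gate $(\sigma,\tau)$, a closed subsegment
$I_\alpha$ of this gate (possibly a point), and a nonempty set
$X_\alpha\subseteq P_\sigma$. Let $\W$ be a set of windows whose gates have the
same type and whose segments are pairwise disjoint, and let
$X=\bigcup_{\alpha\in\W}X_\alpha$.

A \emph{route} to a vertex $t$ is a path of length $d(X,t)$ from $X$ to $t$
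whose first edge goes from $\sigma$ to $\tau$, for some gate $(\sigma,\tau)$ of
$\W$. A window $\alpha$ \emph{serves} $t$ if some route to $t$ starts in
$X_\alpha$. It \emph{sees} $t$ if some route to $t$ starts in $X_\alpha$ and
crosses $I_\alpha$ with its first edge. Our first goal is the following lemma.

\begin{lemma}\label{lem:locate}
Let $T$ be a set of vertices $t$ that are seen by some window and have
$d(X,t)\le D$. Suppose that
\begin{enumerate}[(A)]
\item all windows have the same gate; or
\item there are $s\in P$ and $h\le D$ with $X\subseteq B(s,h)$ and
$d(s,t)=h+d(X,t)$ for all $t\in T$.
\end{enumerate}
Then there is a data structure of size $\Ot(\rho|\W|)$ that, given $t\in P$,
lists $\Ot(1)$ windows in $\Ot(1)$ time. If $t\in T$, one of them serves $t$.
\end{lemma}

The proof has three steps. We find a balanced closed curve, we show how to
locate a vertex with respect to it, and we combine the two into a search tree.
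All curves are polygonal. The \emph{faces} of a closed curve are the components
of its complement.

\paragraph*{Finding a Balanced Curve.}
The next lemma is a version of the fundamental cycle separator of Lipton and
Tarjan~\cite{LT} in which the root paths may cross arbitrarily. Its proof is
Gromov's coning argument~\cite{Gromov}. A different extension of~\cite{LT} was
used for unit disk graphs by Harb, Huang, and Zheng~\cite{HHZ}.

\begin{lemma}\label{lem:cone}
Let $\Gamma$ be a maximal plane graph and $Y$ a set of $k\ge12$ of its
vertices. Let $o$ be a point, and for each vertex $x$ of $\Gamma$ let
$\kappa(x)$ be any curve from $o$ to $x$. For an edge $e=xy$, let $C_e$ be the
closed curve formed by $\kappa(x)$, $e$, and $\kappa(y)$. Then, for some $e$,
the faces of $C_e$ can be colored with two colors so that the faces of each
color together contain at most $3k/4$ points of $Y$.
\end{lemma}

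\begin{proof}
Move each point of $Y$ into an incident face of $\Gamma$ and off all curves, by
so little that it stays in its face of each $C_e$ that does not pass through
it. Each face of $\Gamma$ receives at most three points. We work with chains
modulo $2$ in a triangulation of the sphere that contains all curves. The cycle
$C_e$ bounds two complementary $2$-chains, and they define a coloring of its
faces.

Suppose that for every $e$, one of these chains, $S_e$, contains fewer than
$k/4$ points. For a face $f$ of $\Gamma$ with edges $e_1,e_2,e_3$, the chain
$f+S_{e_1}+S_{e_2}+S_{e_3}$ has no boundary, so it is zero or the whole sphere.
It contains fewer than $3+3k/4\le k$ points, so it is zero. Now sum over all
$f$. Each $S_e$ appears twice, so the sum of all faces is zero. This is a
contradiction.
\end{proof}

\paragraph*{Locating a Vertex.}
Call a closed curve \emph{succinct} if it consists of $O(1)$ pieces, each of
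which is
\begin{enumerate}[(a)]
\item a connected part of a shortest path with a handle;
\item a segment of length at most $0.6$ with an endpoint in $P$; or
\item an arc whose interior meets no edge of $G$ and whose endpoints lie on
pieces of kind (a) or (b).
\end{enumerate}

\begin{lemma}\label{lem:side}
Let $F_1,\dots,F_k$ be some faces of a succinct curve $C$. There is a data
structure of size $O(\rho+k)$ that, given $t\in P$, returns an index $j$ in
$\Ot(1)$ time. If $t\in F_1\cup\dots\cup F_k$, then $t\in F_j$.
\end{lemma}

\begin{proof}
For each piece of kind (a), take the smallest subpath that contains it. Let $Z$
consist of the vertices of these subpaths and the endpoints in $P$ of the pieces
of kind (b). By Lemma~\ref{lem:cross}(iii), every edge that meets $C$ has an
endpoint $p$ with $d(p,Z)\le1$. Conversely, every vertex of $Z$ lies on $C$, or
it is an endpoint of an edge of its subpath that meets $C$.

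We first show how to find, for any vertex $z$, a vertex $v\in Z$ with $\tilde
d(z,v)\le2\beta\,d(z,Z)$. We treat each of the $O(1)$ shortest paths that form
$Z$ separately. Divide its vertex sequence recursively into dyadic blocks, and
start with the largest block. To examine a block of length $2^j$ with first
vertex $v$, compute $\tilde d(z,v)$. If $j>0$ and $\tilde d(z,v)\le2\beta2^j$,
examine both halves. Return the best vertex examined.

Since the path is shortest, $O(\beta)$ blocks of each length are examined, so
this takes $\Ot(1)$ time. Let $v^*$ be a vertex of the path closest to $z$, and
consider the last examined block that contains $v^*$. Either $v=v^*$, or
$2\beta2^j<\tilde d(z,v)\le\beta(d(z,v^*)+2^j)$ and hence $2^j<d(z,v^*)$. In both
cases, $\tilde d(z,v)\le2\beta\,d(z,v^*)$. Let $a(z)$ be the best value over
all paths. Then $d(z,Z)\le a(z)\le2\beta\,d(z,Z)$.

Next, we walk from $t$ toward $C$, in phases. Let $z$ be the current vertex,
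let $a=a(z)$, and let $v\in Z$ be the vertex found for $z$. If $a>8\beta$, we
follow the walk from $z$ to $v$ given by Theorem~\ref{thm:tz}, skipping
$\lfloor a/(8\beta)\rfloor$ edges at a time, until we reach a vertex $z'$ with
$a(z')\le a/2$. Each skip starts at distance more than $a/(4\beta)$ from $Z$.
Hence, all its vertices have distance more than $a/(8\beta)>1$ from $Z$, so it
neither meets $C$ nor reaches $v$. The phase therefore ends after $O(\beta)$
skips. After $O(\log n)$ phases, we have $a(z)\le8\beta$.

Now let $\pi$ be the walk from $z$ to $v$, extended by one edge if necessary so
that it meets $C$. It has $O(\beta)$ edges. If an edge of a piece of kind (a)
meets $\pi$, then it has distance $O(\beta)$ from $z$. Thus, it is within
$O(\beta^2)$ positions of the vertex that the search above returns for this
piece. So we can find the first point $x$ of $\pi$ on $C$ in $\Ot(1)$ time. If
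$t\in C$, we answer arbitrarily. Otherwise, the \emph{key} of $t$ consists of
$x$, the direction from which $\pi$ arrives at $x$, and the first piece of kind
(a) or (b) that contains $x$. Just before $x$, the walk is in the face of $t$,
so the key determines this face.

During preprocessing, we compute the keys of all vertices in $F_1\cup\dots\cup
F_k$. Each piece of kind (a) or (b) is a simple arc or a point. We order its
keys cyclically by going around it, where keys at the same point and side are
ordered by direction. Two faces $F,F'$ cannot occur in the order $F,F',F,F'$.
Indeed, a curve in $F$ that joins the first and the third key, closed up along
the piece, would separate the other two. A cyclic sequence on $k$ symbols
without such an alternation has at most $2k$ runs of equal symbols. We store the
first key and the face of each run, and a query finishes with a binary search.
\end{proof}

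\paragraph*{The Search Tree.}
We now prove Lemma~\ref{lem:locate}. The \emph{trail} of a route is its part
from the point where the first edge crosses the gate to its end.

\begin{claim}\label{cl:routes}
The following holds.
\begin{enumerate}[(R1)]
\item A trail meets the union of the regions $g^-$, over the gates $g$ of $\W$,
only in its starting point.
\item If a route from $c$ to $t$ meets a route from $c'$ to $t'$, then there is
a route from $c$ to $t'$ or from $c'$ to $t$.
\item There is a vertex $o$ such that for each gate $g=(\sigma,\tau)$ of $\W$,
some shortest path $\pi_g$ with a handle leads from $o$ to a vertex $c_g\in
P_\sigma$ and avoids the trail and the gate of every route to $T$.
\end{enumerate}
\end{claim}

\begin{proof}
(R1): Let $p_0p_1\dots$ be a route with gate $g$. The part of the trail on
$p_0p_1$ meets $g^-$ only at its start, and it is far from the other gates.
Suppose that a later edge meets $(g')^-$, where $g'=(\sigma',\tau')$. By
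Lemma~\ref{lem:cross}(iii), it has an endpoint adjacent to $X\cap\sigma'$. This
endpoint must be $p_1$, so $g'=g$. Now Lemma~\ref{lem:cross}(iv) gives $p_2\sim
p_0$, a contradiction.

(R2): Call the routes $p_0p_1\dots$ and $q_0q_1\dots$. By
Lemma~\ref{lem:cross}(ii) and symmetry, $p_i\sim q_j$ for some $i<j$. Since
$d(X,q_j)=j$, we have $j=i+1$, and $p_0\dots p_iq_{i+1}\dots$ is a shortest path
from $X$. Its first edge is $p_0p_1$ or $p_0q_1$. In the second case, the two
gates are close to each other and hence equal. So the new path is a route.

(R3): Choose $c_g\in X\cap\sigma$. In case (A), take $o=c_g$ and use (R1). In
case (B), take $o=s$. Let $pp'$ be an edge of $\pi_g$, with $d(s,p)<d(s,p')\le
h$, and let $q_0q_1\dots$ be a route to $T$ with gate $g'$. Then $d(s,q_j)=h+j$.
By Lemma~\ref{lem:cross}(i), $pp'$ does not meet $q_jq_{j+1}$ for $j\ge1$. If
$pp'$ meets $(g')^+$, then one of its endpoints is adjacent to $q_1$, by
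Lemma~\ref{lem:cross}(iii). This endpoint must be $p'=c_g$, so $g'=g$. Now
Lemma~\ref{lem:cross}(iv) gives $p\sim q_1$, a contradiction.
\end{proof}

For each $t\in T$, fix a window $\alpha(t)$ that sees $t$, and a route that
shows this. Let $\gamma_t$ be its trail. Set $\eta=1/(60\log_2n)$. Each node of
our search tree has a set $\W'$ of windows. It is responsible for the targets
$t\in T$ with $\alpha(t)\in\W'$, and it \emph{lists} some windows whenever a
query visits it. The root has the set $\{\alpha(t)\mid t\in T\}$. The set $X$
and the notion of a route are the same at all nodes.

Let $k=|\W'|$. If $k\le1/\eta$, the node is a leaf and lists all of $\W'$.
Otherwise, call a target of the node \emph{heavy} if more than $\eta k$ windows
of $\W'$ serve it, and \emph{light} if not. The node lists $O(\eta^{-1}\log n)$
windows that together serve all heavy targets. If there is no light target, the
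node is a leaf.

Otherwise, let $U$ be the union of the segments $I_\alpha$, for $\alpha\in\W'$,
and the trails $\gamma_y$ of the light targets $y$. The arrangement of these
segments and all edges of $G$ is a connected plane graph. We add arcs to make it
a maximal plane graph $\Gamma$. Note that $U$ is a subgraph of $\Gamma$. For a
vertex $x$ of $\Gamma$, we define $\kappa(x)$ by the first rule that applies.
\begin{enumerate}[1.]
\item If $x$ lies on a segment $I_\alpha$ with gate $g$, then $\kappa(x)$ is
$\pi_g$ followed by the segment $c_gx$.
\item If $x\in\gamma_y$ for a light target $y$, let $p_0p_1\dots$ be the fixed
route to $y$, and let $x_0$ be the start of $\gamma_y$. If $x$ lies on
$p_ip_{i+1}$ with $i\ge1$, replace $p_1\dots p_i$ by a shortest path with a
handle. The result is again a route to $y$. Then $\kappa(x)$ is $\kappa(x_0)$
followed by the trail of this route up to $x$.
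\item If $x\notin U$, go from $x$ along an edge of $G$ to one of its endpoints,
and from there along the BFS tree to some light target. Stop at the first point
$x'\in U$. Then $\kappa(x)$ is $\kappa(x')$ followed by the reverse of this
curve.
\end{enumerate}
We apply Lemma~\ref{lem:cone}, where $Y$ contains one endpoint of each
$I_\alpha$, and we obtain a curve $C=C_e$ with a coloring of its faces. By
construction, $C$ is succinct.

By (R3), $\pi_g$ avoids $U$. The segment $c_gx$ in the first rule lies in
$g^-$, so by (R1) it meets $U$ only in $x$. The edge $e$ either lies in $U$, or
its interior avoids $U$. Hence, $C\cap U$ is covered by at most three
\emph{carriers}, one for $e$ and one for each endpoint. A carrier is a segment
$I_\alpha$, or it is the trail of a route to a light target $y$ that starts in
$X_{\alpha(y)}$ and crosses $I_{\alpha(y)}$. In the second case, the node also
lists $\alpha(y)$. Call a window of $\W'$ \emph{special} if its segment is a
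carrier or if it serves the target $y$ of a carrier. There are at most $3\eta k$
special windows.

\begin{claim}\label{cl:face}
If $\alpha\in\W'$ is not special, then $I_\alpha$ lies in a single face of $C$.
This face contains every $t\in T$ with $\alpha(t)=\alpha$ that is not served by
a window listed at the node.
\end{claim}

\begin{proof}
A carrier segment belongs to another window. By (R1), a carrier trail to $y$
meets the gates only in $I_{\alpha(y)}$, and $\alpha(y)$ is special. Thus,
$I_\alpha$ avoids all carriers, and so it avoids $C$.

The target $t$ is light, so $\gamma_t\subseteq U$. By (R1), $\gamma_t$ avoids
the carrier segments. If it met a carrier trail to $y$, then by (R2), $\alpha$
would serve $y$ or $\alpha(y)$ would serve $t$. Both are excluded. Hence,
$\gamma_t$ connects $I_\alpha$ to $t$ without meeting $C$.
\end{proof}

The node has one child for each color. A child receives the special windows and
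the other windows whose segments lie in faces of its color. We store the
structure of Lemma~\ref{lem:side} for the at most $k$ faces that contain
non-special segments. A query for $t$ continues in the child with the color of
the reported face. Let $t\in T$. By Claim~\ref{cl:face}, as long as no listed
window serves $t$, the current node has the window $\alpha(t)$. It follows that
the query lists a window that serves $t$.

A child has at most $3k/4+3\eta k\le0.8k$ windows, so the depth is $O(\log n)$
and the query time is $\Ot(1)$. The two children together have at most
$(1+3\eta)k$ windows, so each level has $(1+3\eta)^{O(\log n)}|\W|=O(|\W|)$
windows. A node needs $O(\rho+k+\log^2n)$ space. This proves
Lemma~\ref{lem:locate}.

\subsection{Sharing Between the Sources of a Cell}
\label{sec:jump}

Fix a cell $A$ and an integer $h\ge1$. Let $R(A,h)$ be the set of cells $\sigma$
with $h-2\le d(A,\sigma)\le h$. We build a structure that jumps $h$ steps from
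any vertex of $A$ toward any target.

\begin{lemma}\label{lem:jump}
There is a data structure of size
$\Ot\big(\rho^3\sum_{\sigma\in R(A,h)}(w(A)+w(\sigma))\big)$ that, given $s\in
P_A$ and $t\in P$, lists $\Ot(1)$ vertices of $B(s,h)$ in $\Ot(1)$ time. If
$d(s,t)\le D$ and some shortest path $p_0p_1\dots$ from $s$ to $t$ has a long
edge $p_hp_{h+1}$, then some listed vertex $c$ has $d(c,t)=d(s,t)-h$.
\end{lemma}

We may assume $h<D$. Let $g=(\sigma,\tau)$ be a gate and $K\subseteq P_\sigma$.
We say that $(s,t)$ \emph{passes} $K$ (at $g$) if $d(s,t)\le D$ and some
shortest path $p_0p_1\dots$ from $s$ to $t$ has $p_h\in K$ and
$p_{h+1}\in\tau$. We will use the following observation whenever we apply
Lemma~\ref{lem:locate}. Suppose that $X\subseteq B(s,h)$ and that $(s,t)$ passes
the set of some window. Then $d(X,t)=d(s,t)-h$. Consequently, \emph{a window
$\alpha$ serves $t$ if and only if $(s,t)$ passes $X_\alpha$}.

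\paragraph*{Finding the Gate.}
A gate $(\sigma,\tau)$ is \emph{open} for $s\in P_A$ if there is an edge $cv$
with $c\in\sigma$, $v\in\tau$, $d(s,c)=h$, and $d(s,v)=h+1$. In this case,
$\sigma\in R(A,h)$. For each $s$ and each type, we form one window for each open
gate of this type. Its segment is the whole gate, and its set is $P_\sigma\cap
B(s,h)$. We apply Lemma~\ref{lem:locate}(B), where $T$ consists of all $t$ such
that $(s,t)$ passes one of these sets. The total space is
$\Ot(\rho\,|P_A|\,|R(A,h)|)$.

Under the hypothesis of Lemma~\ref{lem:jump}, we obtain $\Ot(1)$ open gates such
that $(s,t)$ passes $P_\sigma$ at one of them. We try them all. From now on, we
fix a gate $g=(\sigma,\tau)$ with $\sigma\in R(A,h)$, and we let $S\subseteq
P_A$ be the set of sources for which $g$ is open. Given that $(s,t)$ passes
$P_\sigma$, we must find a single vertex that it passes.

\paragraph*{A Single Set.}
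For a nonempty set $X\subseteq P_\sigma$ and $x\in\Xi_g$, let $f_X(x)$ be the
vertex of $X$ nearest to $x$ in the Euclidean metric. Since Voronoi regions are
convex, each $f_X^{-1}(c)$ is a set of consecutive points of $\Xi_g$.

Suppose that $X\subseteq B(s,h)$ and that $(s,t)$ passes $X$. We may replace
$p_h$ by a vertex of $X$ nearest to $p_{h+1}$. Then the whole edge lies in the
Voronoi region of this vertex. Thus,
\begin{equation}\label{eq:nearest}
\text{we can choose the path so that $p_hp_{h+1}$ crosses $g$ at a point
$x\in\Xi_g$ with $f_X(x)=p_h$.}
\end{equation}

\begin{lemma}\label{lem:single}
For $X\subseteq P_\sigma$, there is a data structure of size $\Ot(\rho|X|)$
that, given $t$, lists $\Ot(1)$ vertices of $X$ in $\Ot(1)$ time. For every $s$
with $X\subseteq B(s,h)$, if $(s,t)$ passes $X$, then it passes a listed vertex.
\end{lemma}

\begin{proof}
For each $c\in f_X(\Xi_g)$, form a window with segment $\conv f_X^{-1}(c)$ and
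set $\{c\}$. Apply Lemma~\ref{lem:locate}(A), with $T$ as large as the lemma
allows. If $(s,t)$ passes $X$, then $t\in T$ by~\eqref{eq:nearest}.
\end{proof}

\paragraph*{A Small Group of Sources.}
Different sources reach different subsets of $P_\sigma$. The next lemma limits
how these subsets can interleave. We state it for an arbitrary gate and radius.

\begin{lemma}\label{lem:abab}
Let $g'=(\sigma',\tau')$ be a gate, let $r\ge0$ be an integer, and let $u,u'$ be
vertices such that neither $B(u,r)$ nor $B(u',r)$ contains $P_{\tau'}$. Let
$c_1,\dots,c_4\in P_{\sigma'}$, with $c_1,c_3\in B(u,r)\setminus B(u',r)$ and
$c_2,c_4\in B(u',r)\setminus B(u,r)$. Then there are no points $x_1,\dots,x_4$,
in this order on $g'$, such that $|c_ix_i|<|c_jx_i|$ whenever $i-j$ is odd.
\end{lemma}

\begin{proof}
Suppose there are. Let $J$ be the union of shortest paths from $u$ to $c_1$ and
$c_3$ and the segments $c_1x_1$ and $c_3x_3$. Define $J'$ in the same way for
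$u'$, $c_2$, and $c_4$.

The paths avoid $g'$. Indeed, let $v\in P_{\tau'}\setminus B(u,r)$. If an edge
on the path from $u$ to $c_i$ meets $g'$, then one endpoint is adjacent to $v$,
by Lemma~\ref{lem:cross}(iii). This endpoint is $c_i$. By
Lemma~\ref{lem:cross}(iv), the other endpoint is also adjacent to $v$, which
contradicts $d(u,v)>r$. The same holds for $u'$.

Next, $J$ and $J'$ are disjoint. By symmetry, it suffices to consider the
indices $1$ and $2$. The segments $c_1x_1$ and $c_2x_2$ are disjoint
by~\eqref{eq:quad}. This settles $r=0$. For $r\ge1$, both paths have exactly $r$
edges, as $c_1\sim c_2$. If they met, Lemma~\ref{lem:cross}(ii) would give
$d(u,c_2)\le r$ or $d(u',c_1)\le r$. Finally, suppose that an edge on the path
to $c_1$ meets $c_2x_2$. It has an endpoint adjacent to $c_2$, so it is the last
edge $pc_1$, and $|pc_2|>1\ge|pc_1|$. Then~\eqref{eq:quad} gives
$|c_1x_2|<|c_2x_2|$, a contradiction.

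Thus, $J$ and $J'$ are disjoint connected sets that meet $g'$ only in $x_1,x_3$
and in $x_2,x_4$, always from the same side. This is impossible by the Jordan
curve theorem.
\end{proof}

\begin{lemma}\label{lem:group}
Let $S'\subseteq S$ and $K\subseteq P_\sigma$. There is a data structure of size
$\Ot(\rho(|K|+|S'|^2))$ that, given $s\in S'$ and $t$, lists $\Ot(1)$ vertices
of $B(s,h)$ in $\Ot(1)$ time. If $(s,t)$ passes $K$, then it passes a listed
vertex.
\end{lemma}

\begin{proof}
Let $k=|S'|$ and $K_s=K\cap B(s,h)$. We ignore sources with $K_s=\emptyset$.
Write $f_s=f_{K_s}$, and let $\varphi_s(x)=|xf_s(x)|$. By Lemma~\ref{lem:abab},
each difference $\varphi_s-\varphi_{s'}$ changes its sign at most twice along
$\Xi_g$, where zeros are ignored. For each pair of sources, we cut $\Xi_g$ at
two places or fewer, so that on each part one of the two functions is at least
the other.

All cuts together divide $\Xi_g$ into at most $k^2$ blocks. Build a balanced
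binary tree on the blocks. Each node corresponds to an interval $I$ of $\Xi_g$.
The fewer than $2k$ cuts that involve $s$ divide $\Xi_g$ into ranges, and we
partition each range into $O(\log n)$ tree intervals. We say that $s$
\emph{uses} these intervals. If $s$ uses $I$, let $K_{s,I}=f_s(I)$, and let
$K_I$ be the union of these sets over all $s$ that use $I$.

We claim that
\begin{equation}\label{eq:dey}
\sum_I|K_I|=\Ot(|K|+k^2).
\end{equation}
The argument is modeled on Dey's charging of common tangents to
crossings~\cite{Dey}. Let $V_s(c)=f_s^{-1}(c)$. For each of the $\Ot(k^2)$ pairs
$(s,I)$ where $s$ uses $I$, at most two vertices $c\in K_{s,I}$ have
$V_s(c)\not\subseteq I$. It remains to count the pairs $(c,I)$ that have a
\emph{witness} $s$ with $\emptyset\ne V_s(c)\subseteq I$.

Fix a level of the tree. For each $c$, go through these intervals from left to
right. If $I$ and $I'$ are consecutive, with witnesses $s$ and $s'$, charge
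$(c,I')$ to the ordered pair $(s,s')$. Since $c\in K_s\cap K_{s'}$ and the sets
$V_s(c)$ and $V_{s'}(c)$ are disjoint, $\varphi_s-\varphi_{s'}$ is positive on
$V_s(c)$ and negative on $V_{s'}(c)$. The vertex $c$ charges $(s,s')$ only once.
If another vertex $c'$ charged it, the bisector of $c$ and $c'$ would separate
$V_s(c)\cup V_{s'}(c)$ from $V_s(c')\cup V_{s'}(c')$. We would get the signs
$+,-,+,-$, which is impossible. Hence, each level contributes at most $|K|+k^2$
pairs, and~\eqref{eq:dey} follows.

The functions of the sources that use $I$ are pairwise comparable on $I$. Sort
these sources accordingly. For each $c\in K_I$, the sources with $c\in K_{s,I}$
are consecutive. To see this, let $\varphi_{s_1}\ge\varphi_{s_2}\ge\varphi_{s_3}$
on $I$, let $c\in K_{s_1,I}$, and let $c=f_{s_3}(x)$ with $x\in I$. Then
$\varphi_{s_1}(x)\le|cx|=\varphi_{s_3}(x)$. So $\varphi_{s_2}(x)=|cx|$, and
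$f_{s_2}(x)=c$ by general position.

For each $I$, we build a segment tree on the sorted sources, and we insert each
$c\in K_I$ with its range. Then $K_{s,I}$ is the union of the $O(\log n)$ node
sets on the path to $s$. By~\eqref{eq:dey}, all node sets together have size
$\Ot(|K|+k^2)$. We apply Lemma~\ref{lem:single} to each of them. In addition,
for each $s$ we apply Lemma~\ref{lem:locate}(A) to the $\Ot(k)$ windows with
segment $\conv I$ and set $K_{s,I}$, where $s$ uses $I$, again with $T$ as large
as possible. The space bound follows.

Suppose that $(s,t)$ passes $K$. By~\eqref{eq:nearest} for $K_s$, one of the
windows of $s$ sees $t$. Thus, we obtain $\Ot(1)$ intervals $I$ such that
$(s,t)$ passes one of the sets $K_{s,I}$. We query all node sets that make up
these sets. They lie in $B(s,h)$, and $(s,t)$ passes one of them.
\end{proof}

\paragraph*{Forming the Groups.}
We reduce to small groups by a hierarchy of cuttings, as in range
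searching~\cite{Chazelle}. Let $K_0=\{c\in P_\sigma\mid P_A\subseteq B(c,h)\}$.
For a gate $(A',A)$ and $c\in P_\sigma\setminus K_0$, let $N_c=P_{A'}\cap
B(c,h-1)$. We say that $c$ \emph{covers} $s$ (through $A'$) if $s\sim p$ for
some $p\in N_c$. This implies $c\in B(s,h)$.

Conversely, let $s\in P_A$ and $c\in(P_\sigma\setminus K_0)\cap B(s,h)$. Then
some $p\in B(c,h-1)$ has $p\sim s$, but $p$ is not adjacent to all of $P_A$.
Thus, $ps$ is long, and $c$ covers $s$ through one of the $O(1)$ gates $(A',A)$.
A vertex \emph{splits} a set of sources if it covers some but not all of them.

\begin{lemma}\label{lem:cutting}
Fix a gate $(A',A)$. Let $S'\subseteq S$ and $K\subseteq P_\sigma\setminus K_0$.
Then $S'$ can be partitioned into $O(\rho^2\log^2n)$ groups of size at most
$\lceil|S'|/\rho^2\rceil$, each split by at most $|K|/\rho$ vertices of $K$.
\end{lemma}

\begin{proof}
We may ignore vertices $c$ with $N_c=\emptyset$. Choose coordinates so that the
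axis of the gate is vertical, with $A'$ below $A$. For $p\in P_{A'}$, let
$\chi_p$ be the function whose graph is the upper unit semicircle around $p$,
restricted to the horizontal range of $A$. Let $\psi_c=\max_{p\in N_c}\chi_p$.
Then $c$ covers $s$ if and only if $s$ lies on or below the graph of $\psi_c$.

We claim that $\psi_c-\psi_{c'}$ changes its sign at most twice. Otherwise, take
four abscissae with alternating signs, and let $z_1,\dots,z_4$ be the points
above them on the higher of the two graphs, from left to right. Let $p_i$ be the
center of a semicircle that defines $z_i$. The $p_i$ lie alternately in
$N_c\setminus N_{c'}$ and in $N_{c'}\setminus N_c$, and $|p_iz_i|=1<|p_jz_i|$ if
$i-j$ is odd. The point $x_i$ where $p_iz_i$ crosses the gate is therefore also
closer to $p_i$ than to $p_j$. The function $\chi_{p_{i+1}}-\chi_{p_i}$ goes
from negative to positive, so by concavity $p_{i+1}$ lies to the right of $p_i$.
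Hence, $x_{i+1}$ lies to the right of $x_i$. Since $c,c'\notin K_0$, this
contradicts Lemma~\ref{lem:abab} with $\{u,u'\}=\{c,c'\}$ and $r=h-1$.

Sort $S'$ from left to right. A \emph{trapezoid} is the set of those sources in
an interval of this order that are covered by a vertex $c'\in K$ and not covered
by a vertex $c\in K$, where either condition may be omitted. There are $O(n^4)$
trapezoids. Choose $K^*\subseteq K$ of size $O(\rho\log n)$ so that every
trapezoid that is split by more than $|K|/\rho$ vertices of $K$ is split by a
vertex of $K^*$.

Sweep over $S'$, and keep $K^*$ sorted by the values $\psi_c$ at the current
source. To do this, swap neighbors that are strictly out of order. By the claim,
each pair is swapped at most three times. A \emph{gap} is the position between
two neighbors, or at an end of the list, for as long as these neighbors do not
change. A swap creates three gaps, so there are $O(\rho^2\log^2n)$ gaps in
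total. Assign each source to the current gap that separates the vertices
covering it from the others. The sources of one gap form a trapezoid that no
vertex of $K^*$ splits. Finally, subdivide the trapezoids that are too large.
This adds at most $\rho^2$ groups.
\end{proof}

We can now finish the proof of Lemma~\ref{lem:jump}. Let
$N=\max\{|P_A|,|P_\sigma|\}$, and let $j^*\ge0$ be the smallest integer with
$\rho^{j^*}\ge N^{1/3}$. Note that $j^*=O(1/\eps)$. For each gate $(A',A)$, we
build a tree of depth $j^*$ with root $(S,P_\sigma\setminus K_0)$. A node
$(S',K)$ has one child $(S'',K')$ for each group $S''$ from
Lemma~\ref{lem:cutting}, where $K'$ consists of the vertices of $K$ that split
$S''$. The child also has a \emph{full set}, the vertices of $K$ that cover all
of $S''$. We apply Lemma~\ref{lem:single} to $K_0$ and to all full sets, and we
apply Lemma~\ref{lem:group} to all leaves.

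Let $s\in S$. Each vertex of $P_\sigma\cap B(s,h)$ lies in $K_0$, in a full set
on the path of $s$ in some tree, or in the set $K$ of a leaf that contains $s$.
The sets of the first two kinds are contained in $B(s,h)$. So it suffices to
query these $O(1/\eps)$ structures.

At depth $j$, there are $\Ot(\rho^{2j})$ nodes. They have $|K|\le N/\rho^j$ and
full sets of size at most $N/\rho^{j-1}$. A leaf has at most $\lceil
N^{1/3}\rceil$ sources. Since $\rho^{j^*}\le\rho N^{1/3}$, the space for $g$ is
\[
\Ot\big(\rho\cdot\rho^{j^*+1}N+\rho\cdot\rho^{2j^*}N^{2/3}\big)
=\Ot(\rho^3N^{4/3})=\Ot\big(\rho^3(w(A)+w(\sigma))\big).
\]
Each cell belongs to $O(1)$ gates, so Lemma~\ref{lem:jump} follows.

\subsection{Putting It Together}
\label{sec:together}

Let $\ell_i=10\rho^i$ and $D_i=10\ell_i$. We build oracles of \emph{levels}
$i=0,\dots,L$, where $L=O(1/\eps)$ and $D_L\ge n$. Given $s$ and $t$, level $i$
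returns an upper bound on $d(s,t)$, possibly $\infty$. The bound is exact if
$d(s,t)\le D_i$. If $2\le d(s,t)\le D_i$, level $i$ can also return a
\emph{midpoint}, that is, a vertex on a shortest $s$-$t$-path whose distances
to $s$ and to $t$ are at most $0.99\,d(s,t)$.

Recursive splitting at midpoints defines a shortest path for any pair of
distance at most $D_i$. Its $j$th vertex can be found with $O(\log n)$ queries.
For a pair of distance at most $D_{i+1}=\rho D_i$, we concatenate at most $\rho$
such paths, and their endpoints form a handle. Thus, \emph{level $i$ provides
the handles that are needed to use Lemma~\ref{lem:jump} with $D=D_{i+1}$}. For
$D=D_0=100$, a handle simply lists the path.

\paragraph*{Level Zero.}
We apply Lemma~\ref{lem:jump} with $D=100$ to all cells $A$ and all $h\le100$.
Each cell is within distance $100$ of $O(1)$ cells, so the space is
$\Ot(\rho^3M)$.

Distances $0$ and $1$ are read off the coordinates. Let $p_0\dots p_k$ be a
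shortest $s$-$t$-path with $2\le k\le100$. If $p_1p_2$ is long, the jump from
$s$ toward $t$ with $h=1$ lists a neighbor of $s$ on a shortest $s$-$t$-path.
Otherwise, $p_0p_1$ is long, and the jump from $t$ toward $s$ with $h=k-1$ lists
such a neighbor. We try all $h\le100$ in both directions, and we recurse on all
listed neighbors of $s$, up to depth $100$. This finds a shortest path in
$\Ot(1)$ time. Its second vertex is a midpoint.

\paragraph*{Preprocessing and Space for the Higher Levels.}
Only a few cells will support long jumps. For $1\le j<L$, apply
Theorem~\ref{thm:ldd} to the cell graph with $\Delta=\ell_j/2-1$, and call the
resulting clusters \emph{$j$-clusters}. Two vertices of $G$ in the same
$j$-cluster have distance at most $2\Delta+1<\ell_j$. A cell is a
\emph{$j$-portal} if it has a neighbor in another $j$-cluster. This happens with
probability $O(\log n/\ell_j)$. Every cell is a $0$-portal.

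For $0\le j<L$, choose independently a uniformly random residue modulo
$\ell_j$, and let $H_j$ be the set of integers in $[1,D_{j+1}]$ with this
residue. A pair of cells $(A,\sigma)$ is \emph{$j$-active} if $A$ is a
$j$-portal and $|d(A,\sigma)-h|\le2$ for some $h\in H_j$. A fixed pair is
$j$-active with probability $O(\log n/\ell_j^2)$. Since edges have length at
most $1$, each cell is within distance $D_{j+1}+2$ of only $O(\rho^2\ell_j^2)$
cells. Hence, in expectation,
\begin{equation}\label{eq:active}
\sum_{j<L}\ \sum_{(A,\sigma)\text{ $j$-active}}\big(w(A)+w(\sigma)\big)
=O(\rho^2M\log n).
\end{equation}
We repeat the random choices until~\eqref{eq:active} holds.

Level $i\ge1$ stores the following for each $j<i$, each $j$-portal $A$, and
each $h\in H_j$: the structures of Lemma~\ref{lem:jump} for $(A,h)$ and for
$(A,h+1)$, both with $D=D_i$. By~\eqref{eq:active}, this takes $\Ot(\rho^5M)$
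space.

For a $j$-portal $A$ and a cell $\sigma$, we also need the largest $h\in H_j$
with $h\le d(A,\sigma)-2$, if there is one. Call it $h_j(A,\sigma)$. Fix an
Euler tour of a spanning tree of the cell graph. Each cell occurs $O(1)$ times,
and $d(A,\cdot)$ changes by at most $2$ per step. So if $h_j(A,\cdot)$ changes
in a step, one of the two cells forms a $j$-active pair with $A$. We store the
changes in a sorted array, and we find $h_j(A,\sigma)$ by binary search.
By~\eqref{eq:active}, this space is negligible.

\paragraph*{Query Algorithm.}
Let $i\ge1$. We first ask level $i-1$. If the answer is at most $D_{i-1}$, it is
exact, and level $i-1$ also supplies a midpoint. Otherwise, $k=d(s,t)>D_{i-1}$.
The algorithm below handles lists of vertices, each with a \emph{label} that is
an upper bound on its distance from $s$. Its output is therefore always an upper
bound on $k$. To prove exactness, assume $k\le D_i$. Call a labeled vertex $c$
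\emph{good} if its label plus $d(c,t)$ equals $k$.

Let $s'$ be a vertex with label $\lambda$ in a $j$-portal, and let $h\in H_j$.
To \emph{advance $s'$ by $h$}, we query the structures for $h$ and $h+1$ with
$(s',t)$. The listed vertices get the labels $\lambda+h$ and $\lambda+h+1$,
respectively. If $s'$ is good and $h+2\le d(s',t)$, then some listed vertex is
good, because one of two consecutive edges is long.

We compute lists $\Lambda_0,\dots,\Lambda_{i-1}$. The vertices of $\Lambda_j$
lie in $j$-portals, their labels are at most $2\ell_j$, and one of them is good.
The list $\Lambda_0$ contains $s$ with label $0$. To obtain $\Lambda_{j+1}$,
advance each $s'\in\Lambda_j$ by the value $h\in H_j$ with $\ell_{j+1}\le
h<\ell_{j+1}+\ell_j$. Consider each listed vertex $c$ that is not in the
$(j+1)$-cluster of $s'$. Since $d(s',c)\le D_{i-1}$, level $i-1$ gives access to
a shortest path from $s'$ to $c$. By binary search, we find two consecutive
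vertices on it that lie in different $(j+1)$-clusters. The first, $s''$, lies in
a $(j+1)$-portal. We add it to $\Lambda_{j+1}$, with the label of $s'$ plus
$d(s',s'')$.

The new labels are at most $2\ell_j+\ell_{j+1}+\ell_j\le2\ell_{j+1}$. If $s'$ is
good, then $d(s',t)>8\ell_{i-1}\ge h+2$, so some $c$ is good. This $c$ has
$d(s',c)\ge\ell_{j+1}$, so it lies in another cluster, and the resulting $s''$
is good.

Finally, let $\sigma_t$ be the cell of $t$. For each $s'\in\Lambda_{i-1}$, with
cell $A$, advance $s'$ by $h=h_{i-1}(A,\sigma_t)$, if this value exists. For
each listed $c$, add its label to the answer of level $i-1$ for $(c,t)$, and
return the minimum. Suppose that $s'$ is good. Since $d(A,\sigma_t)\le
d(s',t)\le d(A,\sigma_t)+2$, the value $h$ exists, and
\[
h+2\le d(s',t)<h+\ell_{i-1}+4.
\]
Thus, some listed $c$ is good and has $d(c,t)\le D_{i-1}$. So the minimum is
$k$.

To find a midpoint, take an $s'$ that led to the minimum. It is good. Let
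$\lambda\le2\ell_{i-1}$ be its label, and advance $s'$ by the value $h\in
H_{i-1}$ with $k/2\le\lambda+h<k/2+\ell_{i-1}$. Since $k>10\ell_{i-1}$, this
value exists and satisfies $h+2\le d(s',t)$. We identify a good listed vertex
$c$ with distance queries at level $i$. It has $k/2\le d(s,c)\le0.7k$.

\paragraph*{Time and Space Bounds.}
A query to Lemma~\ref{lem:jump} lists $\log^{O(1)}n$ vertices and accesses
handles $\log^{O(1)}n$ times, where the exponents do not depend on $\eps$.
Hence, a query at level $i\ge1$ causes $\log^{O(i)}n$ queries at level $i-1$,
and as much other work. The query time at level $L$ is $(\log
n)^{O(1/\eps^2)}$. The total space is $\Ot(\rho^5M)=O(n^\eps M)$,
and~\eqref{eq:M} gives the stated bound. All arrangements, curves, and hitting
set instances above have polynomial size and can be computed by brute force from
the distance matrix of $G$. This completes the proof of Theorem~\ref{thm:main}.

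\section{Barriers to Further Improvement}
\label{sec:limits}

\subsection{The Exponent $4/3$}

A \emph{line proximity query} on a set of $k$ points in the unit disk specifies
a line. The answer must be YES if some point is within distance $1/k$ of the
line, and NO if no point is within distance $11/k$. A table with $O(k^2)$
entries solves this problem. We know of no structure with polylogarithmic query
time and truly subquadratic space. For the related problem of simplex range
reporting, no such structure exists on a pointer machine~\cite{CR}. The next
theorem is stated in the cell probe model, where only memory accesses are
counted.

\begin{theorem}\label{thm:range}
Let $0<\gamma\le1/3$. Suppose that unit disk graphs have exact distance oracles
with $O(n^{4/3-\gamma})$ space and polylogarithmic query time. Then any $\lfloor
k/200\rfloor^2$ sets of $k$ points can be stored together, with
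$\Ot(k^{2-3\gamma})$ space per set, so that line proximity queries on each set
take polylogarithmically many probes.
\end{theorem}

\begin{proof}
Let $\ell=1/k$. Scale the sets by $\ell$, and center them at the points of a
square grid with spacing $10\ell$, all within distance $0.04$ of the origin. Add
a fixed set $P_0$ of $O(k^3\log k)$ points in the annulus with radii $0.9$ and
$1.1$ that hits every $2\ell\times2\ell^2$ rectangle in the annulus. Such a set
exists by the $\eps$-net theorem~\cite{HW}. We store the oracle for these
$O(k^3\log k)$ points.

Consider a query line for one of the sets. If it has distance more than $2\ell$
from the center of the set, answer NO. Otherwise, use coordinates $(a,b)$ along
and across the line, with origin at the projection of the center. Choose $s,t\in
P_0$ on opposite sides of the line, with $|a|\le\ell$ and
$1-11\ell^2\le|b|\le1-9\ell^2$. This needs no probes, since $P_0$ does not
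depend on the data. Answer YES if $d(s,t)=2$.

A point of the set with $|b|\le\ell^2$ is adjacent to $s$ and $t$, because
$4\ell^2+(1-8\ell^2)^2\le1$. Conversely, a common neighbor of $s$ and $t$ has
$|b|\le11\ell^2$ and $|a|\le\ell+\sqrt{22}\,\ell<6\ell$. Thus, it belongs to the
queried set, and before scaling it was within distance $11/k$ of the line.
\end{proof}

\subsection{$\Psi$ Is Larger Than $1$}

In the \emph{set disjointness} problem, we store nonempty sets of total size
$N$, and a query asks whether two of them intersect. It is conjectured that
polylogarithmic query time requires $N^{2-o(1)}$ space~\cite{GKLP}.

\begin{theorem}\label{thm:disjoint}
For every $\theta>0$ and every instance $S_1,S_2,\dots$ of set disjointness,
there is a transmission graph with $O(N)$ vertices, radius ratio at most
$1+\theta$, and vertices $s_i,t_i$, such that the hop distance from $s_i$ to
$t_{i'}$ is $4$ if and only if $S_i\cap S_{i'}\ne\emptyset$.
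\end{theorem}

\begin{proof}
Assume that $\theta\le0.1$ and that all elements lie in $\{1,\dots,N\}$. Let
$a=\theta/N$, $b=a^2/(4N)$, and $c=b^2/(4N)$. For each set $S_i$ and each $j\in
S_i$, we use the following points.
\[
\begin{array}{c|ccccc}
\text{vertex}&s_i&u_{ij}&e_j&v_{ij}&t_i\\\hline
\text{position}&(-1,ia)&(jb,ia)&(jb,-1)&(jb,-2-ic)&(-1,-2-ic)\\
\text{radius}&1+Nb&1+ia&1+Nc&1+jb&1
\end{array}
\]
Points in distinct, non-consecutive columns have distance at least $\sqrt2$, so
a path of four edges from $s_i$ to $t_{i'}$ visits the columns in order, and
there is no shorter path. Since $(1+Nb)^2<1+a^2$ and $(1+Nc)^2<1+b^2$, the edges
from one column to the next are exactly $s_iu_{ij}$, $u_{ij}e_j$, $e_jv_{ij}$,
and $v_{ij}t_i$, for $j\in S_i$. The claim follows.
\end{proof}

\section{Conclusion}

For exact distance oracles in unit disk graphs, crossings cost at most a factor
$n^\eps$ in space, and density costs at most the cube root of the average
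degree. Several questions remain.

The most important one concerns preprocessing. Can the oracle be built in
$O(n^{4/3+\eps})$ time, and can the diameter be computed as quickly? Our query
time is a large power of $\log n$, and we have not tried to reduce it. It would
also be good to know the right exponent for intersection graphs of disks with
arbitrary radii. Parts (i) and (ii) of Lemma~\ref{lem:cross} still hold for
these graphs, but the gates and the count in~\eqref{eq:active} use that all
radii are equal.

\end{document}
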